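\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ord}{Ord}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\bG}{\mathbf G}
\newcommand{\Gsc}{G^{\mathrm{sc}}}
\newcommand{\sm}[1]{\mathrm{Mod}^{\mathrm{sm}}_{#1}}
\newcommand{\adm}[1]{\mathrm{Mod}^{\mathrm{adm}}_{#1}}
\newcommand{\ladm}[1]{\mathrm{Mod}^{\mathrm{l.adm}}_{#1}}
\newcommand{\Inj}{\textup{(Inj)}}

\swapnumbers
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[subsection]{Definition}
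\newtheorem{remark}[subsection]{Remark}

\title[Effaceability beyond semisimple rank one]
{On the effaceability of higher ordinary parts beyond semisimple rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
\parindent0mm
\parskip5pt

Fix a finite extension $F$ of $\Qp$ and a connected reductive group $\bG$ over $F$. Put $G:=\bG(F)$ and write $Z$ for its centre. Our coefficient ring $A$ is a finite local $\Z_p$-algebra, with maximal ideal $\mm$ and residue field $k$. A smooth representation of $G$ over $A$ is \textit{admissible} if its invariants under each open subgroup are finite, and \textit{locally admissible} if it is the union of its admissible subrepresentations. This gives three abelian categories
$$\adm{G}(A)\subset \ladm{G}(A)\subset \sm{G}(A),$$
of which the last two have enough injectives. A subscript $\zeta$ will indicate that $Z$ acts through a fixed smooth character $\zeta:Z\to A^\times$. By the \textit{simple factors} of $\bG$ we mean the almost $F$-simple factors of its derived group. Rank always means $F$-rank.

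For a parabolic subgroup $P=MN$ of $G$, Emerton \cite{em1}, \cite{em2} constructed the functor of ordinary parts $\Ord_P:\ladm{G}(A)\to\ladm{M}(A)$ and extended it to a $\delta$-functor $H^\bullet\Ord_P$. He conjectured that $H^i\Ord_P$ is effaceable for all $i\geq1$ \cite[Conj.~3.7.2]{em2}. Emerton and Pa\v{s}k\={u}nas \cite{EP} proved this for $\GL_2(F)$, by showing that injective locally admissible representations stay injective on the maximal compact subgroup. Kozio\l{} \cite[Appendix~A]{Ko1} carried their method over to further groups of semisimple rank at most one, among them $\SL_2$ and tori, and we claim no novelty for our main theorem in semisimple rank at most one. For general $\bG$, Hoff, Meier and Spie\ss{} \cite{HMS} identified $H^i\Ord_P$ with a derived functor computed among \textit{all} smooth representations. That is a variant of the conjecture: it does not give effaceability inside $\ladm{G}(A)$.

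The main result of this note (Theorem~\ref{main} and Corollary~\ref{eff}) applies to groups of arbitrarily large semisimple rank.

\begin{quote}
\textit{Suppose that each simple factor of $\bG$ has rank at most one. Then, for every compact open subgroup $K$, injective objects of $\ladm{G}(A)$ {\em (}resp.\ $\ladm{G,\zeta}(A)${\em )} are injective in $\sm{K}(A)$ {\em (}resp.\ $\sm{K,\zeta}(A)${\em )}. Emerton's conjecture holds for every parabolic subgroup of $G$.}
\end{quote}

There is no restriction on $p$, $F$ or $A$. The theorem covers, for instance, $\GL_2(L\otimes_{\mathbb Q}\Qp)$ for every number field $L$, and all products of groups $\GL_2(\mathcal D)$, with $\mathcal D$ a $p$-adic division algebra, and unitary groups in three variables. In fact we prove more: the injectivity statement for any $\bG$ follows from the same statement for the simply connected covers of its simple factors.

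In the last section we prove two results with no hypothesis on $\bG$. First, the conjecture holds in all degrees if $N$ lies in the product of the simple factors of rank one (Theorem~\ref{partial}). Second, it holds in degree one if $M$ has semisimple rank at most one (Theorem~\ref{degone}). The latter includes the minimal parabolic subgroups of every $\bG$, and all parabolic subgroups of $\GL_3$, $\mathrm{GSp}_4$ and $\mathrm G_2$. It rests on Theorem~\ref{ext}: in semisimple rank at most one, $\Ext$ groups into an admissible representation are the same in $\ladm{G}(A)$ and in $\sm{G}(A)$. Such a comparison was obtained for $\GL_2(\Qp)$ by Pa\v{s}k\={u}nas \cite[Prop.~5.16]{Pa2} and for $\SL_2(\Qp)$ by Kozio\l{} \cite[\S3]{Ko2}. They allow a locally admissible target, but use finiteness properties special to $\Qp$. We do not settle the full conjecture for any simple group of rank at least two; see Remark~\ref{open}.

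The starting point is the gluing of injective representations along an edge of a tree. This idea comes from \cite{Pa1}, \cite{BP} and \cite{EP}, and was used for general groups of rank one in \cite[\S5]{HKV}. Proposition~\ref{amalgam} is a version of it. The new step is the passage to a product $G_1\times G_2$, whose building is no longer a tree. Over a field we enlarge a $G_2$-subrepresentation after tensoring it with an admissible representation of $G_1$, which records how $G_1$ acts on it. Over $A$ the tensor product is not exact, and we get around this by using $A$-free lifts.

\section{Injectives}

Throughout this section $G$ is any $p$-adic analytic group, $D$ is a closed central subgroup, and $\zeta:D\to A^\times$ is a smooth character. The subscript $\zeta$ now means that $D$ acts through $\zeta$, and it is dropped when $D=1$. If $K$ is a compact open subgroup, then restriction identifies $\sm{KD,\zeta}(A)$ with the category $\sm{K,\zeta}(A)$ of smooth $K$-representations on which $K\cap D$ acts through $\zeta$. We write $E$ for an injective envelope of the $A$-module $k$. It is finite, $\End_A(E)=A$, and every injective $A$-module is a direct sum of copies of $E$.

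We use the following standard facts, together with the principle that a right adjoint of an exact functor preserves injectives.

\begin{itemize}
\item[(a)] Admissible representations are stable under subquotients and extensions \cite[\S2.2]{em1}. Hence locally admissible ones are stable under subquotients and sums, and are admissible when finitely generated. The inclusion $\ladm{G,\zeta}(A)\subset\sm{G,\zeta}(A)$ has a right adjoint $\Gamma_G$, which takes the largest locally admissible subrepresentation. Both categories have enough injectives \cite[Lem.~2.5]{EP}.
\item[(b)] If $G'\supset D$ is open of finite index, then a smooth $G$-representation is (locally) admissible for $G$ if and only if it is so for $G'$, and $\Ind_{G'}^G$ preserves local admissibility \cite[Lem.~2.2]{EP}. As $\Ind_{G'}^G$ is exact and left adjoint to restriction, injectives of $\ladm{G,\zeta}(A)$ restrict to injectives of $\ladm{G',\zeta}(A)$.
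\item[(c)] If $K$ is compact, then $\sm{K}(A)$ has injective envelopes, and restriction to a closed subgroup preserves injectives \cite[Prop.~2.1.11]{em2}. An object $V$ of $\sm{K}(k)$ is injective if and only if $H^1(S,V)=0$ for a Sylow pro-$p$ subgroup $S$ of $K$. Such an $S$ is open.
\end{itemize}

\begin{df}
An object of $\sm{G,\zeta}(A)$ is \textit{compactly injective} if it is injective in $\sm{KD,\zeta}(A)$ for every compact open subgroup $K$ of $G$. The group $G$ \textit{satisfies} \Inj{} if, for every finite local $\Z_p$-algebra $A$, all injective objects of $\ladm{G}(A)$ are compactly injective.
\end{df}

The next lemma repeats the argument of \cite[Lem.~2.6]{EP}.

\begin{lemma}\label{closed}
Let $J\in\sm{G,\zeta}(A)$ be compactly injective, and let $C$ be a compact subgroup with $C\cap D=1$. Then $J$ is injective in $\sm{C}(A)$. In particular, $J$ is an injective $A$-module.
\end{lemma}
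\begin{proof}
Choose a compact open subgroup $K\supset C$ and embed $J$ in an injective object $\widehat J$ of $\sm{K}(A)$. Then $J$ is a direct summand of the eigenspace $\widehat J^{K\cap D=\zeta}$. By (c), $\widehat J$ is injective for the group $(K\cap D)\times C$. Passing to the eigenspace is right adjoint to the exact functor $\sm{C}(A)\to\sm{(K\cap D)\times C}(A)$ which lets $K\cap D$ act by $\zeta$. So the eigenspace is injective for $C$.
\end{proof}

\begin{lemma}\label{transfer}
All injective objects of $\ladm{G,\zeta}(A)$ are compactly injective in each of the following situations:
\begin{itemize}
\item[(i)] the same assertion holds for an open normal subgroup $G'\supset D$ of finite index;
\item[(ii)] $D$ is compact and $G$ satisfies \Inj.
\end{itemize}
\end{lemma}
\begin{proof}
Let $J$ be injective in $\ladm{G,\zeta}(A)$, and let $K$ be compact open.

(i) By (b), $J|_{G'}$ is injective in $\ladm{G',\zeta}(A)$, hence compactly injective. Also by (b), the embedding $J\hookrightarrow\Ind_{G'}^G J$ lies in $\ladm{G,\zeta}(A)$, so it splits. By Mackey's formula, the restriction of $\Ind_{G'}^GJ$ to $KD$ is a finite sum of representations induced from $(K\cap G')D$ by conjugates of $J$. These conjugates are injective in $\sm{(K\cap G')D,\zeta}(A)$, and induction preserves injectives.

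(ii) Embed $J$ in an injective object $\widehat J$ of $\ladm{G}(A)$. Then $J$ is a summand of $\widehat J^{D=\zeta}$. The group $KD$ is compact open, so $\widehat J$ is injective in $\sm{KD}(A)$. Hence $\widehat J^{D=\zeta}$ is injective in $\sm{KD,\zeta}(A)$.
\end{proof}

\begin{lemma}\label{criterion}
Suppose that, for every $A$, each finitely generated object of $\adm{G}(A)$ embeds in a compactly injective object of $\ladm{G}(A)$. Then $G$ satisfies \Inj. In particular, the discrete group $\Z$ satisfies \Inj.
\end{lemma}
\begin{proof}
Let $J$ be injective in $\ladm{G}(A)$ and let $K$ be compact open. Smooth $K$-representations are unions of finite ones. By Zorn's lemma, it is therefore enough to extend a $K$-map $\varphi:R\to J$ along an inclusion $R\subset R'$ of finite smooth $K$-representations. Embed $W:=A[G]\varphi(R)$ in a compactly injective $\Omega\in\ladm{G}(A)$. The map $R\to W\subset\Omega$ extends to $R'\to\Omega$, and the inclusion $W\subset J$ extends to $\Omega\to J$. The composite $R'\to J$ extends $\varphi$.

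An admissible representation $W$ of $\Z$ is finite, so some $n\Z$ with $n\geq 1$ acts trivially on it. It then embeds in the space of functions $\Z/n\Z\to E^s$ for some $s$. This space is admissible and is an injective $A$-module, as required.
\end{proof}

We call $G$ an \textit{amalgam} if $G=K_0*_{K_{01}}K_1$ for compact open subgroups $K_0$, $K_1$ with intersection $K_{01}$. A compact group is an amalgam, with $K_0=K_1=G$.

\begin{prop}\label{amalgam}
Let $G$ be an amalgam and suppose that $D\subset K_{01}$. Every $V\in\adm{G,\zeta}(A)$ embeds in a compactly injective object of $\adm{G,\zeta}(A)$. In particular, $G$ satisfies \Inj.
\end{prop}
\begin{proof}
We may assume that $D=1$, since the general case follows by taking $\zeta$-eigenspaces. Put $n_i:=[K_i:K_{01}]$. The representation $C^\infty(K_i,E)$ is admissible and injective in $\sm{K_i}(A)$, and it contains every irreducible smooth representation of $K_i$. The $K_i$-socle of $V$ is finite. So for large $m$ there are embeddings
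$$j_0:V|_{K_0}\hookrightarrow X_0:=C^\infty(K_0,E)^{mn_1},\qquad
j_1:V|_{K_1}\hookrightarrow X_1:=C^\infty(K_1,E)^{mn_0}.$$
As representations of $K_{01}$, both $X_0$ and $X_1$ are isomorphic to $C^\infty(K_{01},E)^{mn_0n_1}$.

Let $V\hookrightarrow Y$ be an injective envelope in $\sm{K_{01}}(A)$. Extending $j_i$ to $Y$ gives a decomposition $X_i|_{K_{01}}\cong Y\oplus Y_i$ in which $j_i$ is the given map $V\to Y$. All socles involved are finite and semisimple, so $Y_0$ and $Y_1$ have isomorphic socles. Each $Y_i$ is an injective envelope of its socle, and thus $Y_0\cong Y_1$. We obtain a $K_{01}$-isomorphism $\varphi:X_0\to X_1$ with $\varphi j_0=j_1$.

Identify $X_0$ with $X_1$ through $\varphi$, and call the result $\Omega$. The actions of $K_0$ and $K_1$ on $\Omega$ agree on $K_{01}$, so they define an action of $G$, for which $V\hookrightarrow\Omega$ is equivariant. Smoothness and admissibility can be checked on the open subgroup $K_{01}$. A compact subgroup of $G$ has finite orbits on the Bass--Serre tree, so it is conjugate to a subgroup of $K_0$ or $K_1$. By (c), $\Omega$ is compactly injective. The last assertion follows from Lemma~\ref{criterion}.
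\end{proof}

\begin{lemma}\label{tensor}
Let $G=G_1\times G_2$.
\begin{itemize}
\item[(i)] If $W_i\in\ladm{G_i}(A)$ for $i=1,2$, then $W_1\otimes_AW_2\in\ladm{G}(A)$.
\item[(ii)] Every $V\in\ladm{G}(A)$ is locally admissible for $G_1$ and for $G_2$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We may assume that the $W_i$ are admissible. If they are killed by $\mm$, then $(W_1\otimes_kW_2)^{K_1\times K_2}=W_1^{K_1}\otimes_kW_2^{K_2}$ is finite for all compact open $K_i\subset G_i$. In general, the $\mm$-adic filtration of $W_1\otimes_AW_2$ is finite. Its graded pieces are quotients of finite sums of copies of $(W_1/\mm W_1)\otimes_k(W_2/\mm W_2)$, and we apply (a).

(ii) Let $v\in V$ be fixed by the compact open subgroup $K_2\subset G_2$. Then $A[G_1]v$ lies in $(A[G]v)^{K_2}$, which is admissible for $G_1$. The case of $G_2$ is symmetric.
\end{proof}

\begin{lemma}\label{lift}
Suppose that $\Omega\in\ladm{G,\zeta}(A)$ is injective as an $A$-module. Then there is an $L\in\ladm{G,\zeta}(A)$ which is free over $A$ and satisfies $L/\mm L\cong\Omega[\mm]$ as a representation of $G$.
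\end{lemma}
\begin{proof}
Take $L:=\Hom_A(E,\Omega)$. A finite set of generators of $E$ embeds $L$ in a finite power of $\Omega$, so $L$ lies in $\ladm{G,\zeta}(A)$. Restriction to $k\subset E$ gives an equivariant map $L\to\Omega[\mm]$. The remaining assertions are that $L$ is free and that this map induces $L/\mm L\cong\Omega[\mm]$. They concern only the $A$-module $\Omega$, and are compatible with direct sums. For $\Omega=E$ the map is the reduction $A\to k$.
\end{proof}

\section{Main result}

We first show that \Inj{} is stable under products. In the next three statements $G_1$ and $G_2$ are $p$-adic analytic groups and $G:=G_1\times G_2$.

\begin{lemma}\label{field}
Suppose that $G_2$ satisfies \Inj, and let $J$ be injective in $\ladm{G}(k)$. Then $H^1(K_2,J^S)=0$ for every subgroup $S\subset G_1$ and every compact open subgroup $K_2\subset G_2$.
\end{lemma}
\begin{proof}
A continuous cocycle $c:K_2\to J^S$ takes finitely many values $w_1,\dots,w_r$. Put $w:=(w_1,\dots,w_r)\in J^r$ and
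$$U:=k[G_1]w\subset J^r,\qquad W:=\sum_j k[G_2]w_j\subset J^S.$$
By Lemma~\ref{tensor}(ii), $U$ is admissible for $G_1$ and $W$ is admissible for $G_2$. If $a\in k[G_1]$ kills $w$, then it kills $W$, because it commutes with $G_2$. So there is a well-defined $G$-equivariant map
$$\mu:U\otimes_kW\to J,\qquad aw\otimes y\mapsto ay.$$
Embed $W$ in an injective object $\Omega$ of $\ladm{G_2}(k)$. Then $U\otimes_kW\to U\otimes_k\Omega$ is a monomorphism in $\ladm{G}(k)$, by Lemma~\ref{tensor}(i). Hence $\mu$ extends to $\tilde\mu:U\otimes_k\Omega\to J$.

The map $y\mapsto\tilde\mu(w\otimes y)$ from $\Omega$ to $J$ is $G_2$-equivariant and restricts to the inclusion on $W$. Its image lies in $J^S$, because $S$ fixes $w$. Thus the class of $c$ comes from $H^1(K_2,\Omega)$, which vanishes since $G_2$ satisfies \Inj.
\end{proof}

\begin{lemma}\label{divisible}
Suppose that $G_1$ and $G_2$ satisfy \Inj, and let $J$ be injective in $\ladm{G}(A)$. If $x\in A$ is non-zero and $x\mm=0$, then $xJ=J[\mm]$.
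\end{lemma}
\begin{proof}
Clearly $xJ\subset J[\mm]$. Let $v\in J[\mm]$ and put $W_i:=k[G_i]v$, an admissible representation of $G_i$. Since $G_1$ and $G_2$ commute, the formula $a_1v\otimes a_2v\mapsto a_1a_2v$ defines a $G$-equivariant map $\mu:W_1\otimes_kW_2\to J$.

Embed $W_i$ in an injective object $\Omega_i$ of $\ladm{G_i}(A)$. By \Inj{} and Lemma~\ref{closed}, $\Omega_i$ is an injective $A$-module. Lemma~\ref{lift} provides an $A$-free $L_i\in\ladm{G_i}(A)$ with $W_i\hookrightarrow L_i/\mm L_i$. The representation $Y:=L_1\otimes_AL_2$ is locally admissible and $A$-free. Multiplication by $x$ therefore identifies $Y/\mm Y$ with $xY$, and we get an embedding
$$W_1\otimes_kW_2\hookrightarrow(L_1/\mm L_1)\otimes_k(L_2/\mm L_2)\cong xY\subset Y.$$
Extend $\mu$ along it to $\tilde\mu:Y\to J$. Then $v=\mu(v\otimes v)\in\tilde\mu(xY)\subset xJ$.
\end{proof}

\begin{thm}\label{product}
If $G_1$ and $G_2$ satisfy \Inj, then so does $G_1\times G_2$.
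\end{thm}
\begin{proof}
Let $J$ be injective in $\ladm{G}(A)$. Every compact open subgroup of $G$ lies in the product of its two projections. By (c), it suffices to prove that $J$ is injective in $\sm{K}(A)$ for $K=K_1\times K_2$, with $K_i\subset G_i$ compact open. We use induction on the length of $A$.

Suppose that $A=k$, and let $S_i$ be a Sylow pro-$p$ subgroup of $K_i$. In the inflation--restriction sequence
$$0\to H^1(S_2,J^{S_1})\to H^1(S_1\times S_2,J)\to H^1(S_1,J)$$
the left-hand group vanishes by Lemma~\ref{field}. The right-hand group vanishes by the same lemma, with the factors interchanged and $S=1$. By (c), $J$ is injective for $K$.

If $A\neq k$, choose a non-zero $x\in\mm$ with $x\mm=0$. The submodule $J[x]$ is injective in $\ladm{G}(A/xA)$, and so by induction it is injective in $\sm{K}(A/xA)$. Let $J\subset\widehat J$ be an injective envelope in $\sm{K}(A)$. The inclusion $J[x]\subset\widehat J[x]$ is essential and split, so it is an equality. In particular $\widehat J[\mm]=J[\mm]$. Now let $y\in\widehat J$. Then $xy\in\widehat J[\mm]=J[\mm]$, and Lemma~\ref{divisible} gives $y'\in J$ with $xy=xy'$. Hence $y-y'\in\widehat J[x]\subset J$. This shows that $J=\widehat J$.
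\end{proof}

From now on $G=\bG(F)$, as in the introduction. We recall the structure theory that we need; see \cite[Ch.~3 and~6]{PR} and \cite{Ti}. Let $\bG_1,\dots,\bG_n$ be the simply connected covers of the simple factors of $\bG$. Put $G_i:=\bG_i(F)$ and $\Gsc:=\prod_iG_i$, and let $\iota:\Gsc\to G$ be the natural map. The homomorphism
$$\widetilde G:=Z\times\Gsc\longrightarrow G$$
is open. Its kernel $C$ is finite and central, and its image $G'$ is normal of finite index. The subgroup $\iota^{-1}(Z)$ is the finite centre of $\Gsc$. We have $Z\cong\Z^r\times Z_0$ with $Z_0$ compact.

If $\bG_i$ has rank zero, then $G_i$ is compact. If it has rank one, then $G_i$ acts on its Bruhat--Tits tree with an edge as fundamental domain and with compact open stabilizers, and its centre acts trivially. By \cite[I.4.1, Thm.~6]{Se}, in both cases $G_i$ is an amalgam whose centre lies in $K_{01}$.

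Representations of $G'$ can be described in two ways. First, they are the representations of $\widetilde G$ on which $C$ acts trivially. Second, if $\zeta$ is a smooth character of $Z$, then restriction along $\iota$ gives an equivalence
\stepcounter{subsection}
\begin{equation}\label{equiv}\tag{\thesubsection}
\sm{G',\zeta}(A)\cong\sm{\Gsc,\zeta\iota}(A),
\end{equation}
where $\zeta\iota$ is a character of $\iota^{-1}(Z)$. Both descriptions respect admissibility and local admissibility. For the second, note that the groups $Z_1\iota(K)$, with $Z_1\subset\ker\zeta$ and $K\subset\Gsc$ compact open, form a basis of neighbourhoods of $1$ in $G'$.

\begin{thm}\label{main}
Suppose that every simple factor of $\bG$ has rank at most one or, more generally, that every $G_i$ of rank at least two satisfies \Inj. Let $K$ be a compact open subgroup of $G$. Then:
\begin{itemize}
\item[(i)] injective objects of $\ladm{G}(A)$ are injective in $\sm{K}(A)$;
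\item[(ii)] for every smooth character $\zeta:Z\to A^\times$, injective objects of $\ladm{G,\zeta}(A)$ are injective in $\sm{K,\zeta}(A)$.
\end{itemize}
\end{thm}
\begin{proof}
The groups $\Z$, $Z_0$ and $G_i$ all satisfy \Inj, by Lemma~\ref{criterion}, Proposition~\ref{amalgam} and the hypothesis. By Theorem~\ref{product}, so do $\Gsc$ and $\widetilde G$. By Lemma~\ref{transfer}(i) we may replace $G$ by $G'$, and so assume that $K\subset G'$.

For (i), apply Lemma~\ref{transfer}(ii) to $\widetilde G$, with $D=C$ and the trivial character. The preimage of $K$ in $\widetilde G$ is compact open and contains $C$. Its smooth representations that are trivial on $C$ are the smooth representations of $K$.

For (ii), apply Lemma~\ref{transfer}(ii) to $\Gsc$, with $D=\iota^{-1}(Z)$ and the character $\zeta\iota$, and use \eqref{equiv}. Since $\Gsc/D\cong G'/Z$, the group $K':=\iota^{-1}(KZ)$ is compact open. Restriction along $\iota$ identifies $\sm{KZ,\zeta}(A)$ with $\sm{K',\zeta\iota}(A)$, and the assertion follows.
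\end{proof}

Let $P=MN$ be a parabolic subgroup of $G$, with opposite $\overline P$, and let $N_0$ be a compact open subgroup of $N$. We need the following properties of ordinary parts, from \cite{em1} and \cite[\S\S3.3--3.4]{em2}. The functor $\Ord_P$ is right adjoint to the exact functor $\Ind_{\overline P}^G:\ladm{M}(A)\to\ladm{G}(A)$. The representation $H^i\Ord_P(V)$ is obtained by applying an additive functor to $H^i(N_0,V)$, equipped with its Hecke action. The $H^i\Ord_P$ form a $\delta$-functor on $\ladm{G}(A)$ with $H^0\Ord_P=\Ord_P$; they preserve admissibility and commute with filtered inductive limits. We write $R^i\Ord_P$ for the derived functors of $\Ord_P$ on $\ladm{G}(A)$.

\begin{cor}\label{eff}
Let $\bG$ be as in Theorem~\ref{main}, and let $J$ be injective in $\ladm{G}(A)$ or in $\ladm{G,\zeta}(A)$. Then $J$ is injective in $\sm{N_0}(A)$, and $H^i\Ord_P(J)=0$ for all $i\geq1$. Thus $H^\bullet\Ord_P$ is the derived functor of $\Ord_P$ on either category, and \cite[Conj.~3.7.2]{em2} holds for every parabolic subgroup of $G$.
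\end{cor}
\begin{proof}
Since $N_0\cap Z=1$, the first assertion follows from Theorem~\ref{main} and Lemma~\ref{closed}. It gives $H^i(N_0,J)=0$ for $i\geq1$. Both categories have enough injectives, so the $\delta$-functor is effaceable, and hence universal.
\end{proof}

\section{Arbitrary reductive groups}

We keep the notation introduced before Theorem~\ref{main}, but drop the hypothesis on the simple factors.

\begin{thm}\label{partial}
Suppose that $N$ is contained in the product of the simple factors of $\bG$ of rank one. If $J$ is injective in $\ladm{G}(A)$ or in $\ladm{G,\zeta}(A)$, then $H^i(N_0,J)=0$ and $H^i\Ord_P(J)=0$ for all $i\geq1$.
\end{thm}
\begin{proof}
Write $\widetilde G=H\times H'$, where $H$ is the product of the $G_i$ of rank one and $H'$ is the product of $Z$ and the other $G_i$. Let $D$ be the finite centre of $H$. Then $C\subset D\times H'$, and $H$ satisfies \Inj{} by Proposition~\ref{amalgam} and Theorem~\ref{product}. A central isogeny is an isomorphism on unipotent radicals of parabolic subgroups. We may thus regard $N_0$ as a subgroup of $H$ with $N_0\cap D=1$.

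Let $\mathcal C$ be the category of locally admissible representations of $\widetilde G$ over $A$ on which $C$ acts trivially and, in the second case of the theorem, $Z$ acts by $\zeta$. By (b), $J$ is injective in $\mathcal C$. The finite commutative ring $A[D]$ acts on all objects of $\mathcal C$. For a quotient $B$ of $A[D]$, let $\mathcal C_B$ be the full subcategory on which this action factors through $B$. We prove, by induction on the order of $B$, that $H^i(N_0,J)=0$ for all $i\geq1$ and every injective object $J$ of $\mathcal C_B$. The case $B=A[D]$ is the theorem.

The case $B=0$ is trivial. Decomposing by idempotents, we may assume that $B$ is local, with maximal ideal $\nn$ and residue field $k'$. Let $\eta:D\to B^\times$ be the tautological character. Choose a non-zero $x\in B$ with $x\nn=0$. In the exact sequence
$$0\to J[x]\to J\to xJ\to0$$
the first term is injective in $\mathcal C_{B/xB}$. By induction, it remains to show that $H^i(N_0,xJ)=0$.

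Let $c$ be a continuous $i$-cocycle in $xJ$, with values $xu_1,\dots,xu_s$. Put $u:=(u_1,\dots,u_s)\in J^s$ and
$$U:=B[H']u\subset J^s,\qquad W:=\sum_jB[H]xu_j\subset xJ.$$
These are admissible for $H'$ and $H$ respectively. Embed $W$ in an injective object $\Omega$ of $\ladm{H,\eta}(B)$; then $W\subset\Omega[\nn]$. By Lemmas~\ref{transfer}(ii) and~\ref{closed}, $\Omega$ is injective in $\sm{N_0}(B)$ and is an injective $B$-module. In particular $\Omega[\nn]$ is injective in $\sm{N_0}(k')$, and so $H^i(N_0,\Omega[\nn])=0$.

Let $L$ be a $B$-free lift of $\Omega[\nn]$ as in Lemma~\ref{lift}, and put $Y:=L\otimes_BU$. We check that $Y$ lies in $\mathcal C_B$. It is locally admissible by Lemma~\ref{tensor}(i). The group $D$ acts on it through $\eta$, and $Z\subset H'$ acts through its action on $U$. If $(d,h')\in C$, then $h'$ acts on $U\subset J^s$ by $\eta(d)^{-1}$, so $(d,h')$ acts trivially on $Y$.

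Since $L$ is free, we have
$$xY=L\otimes_BxU\cong\Omega[\nn]\otimes_{k'}xU\supset W\otimes_{k'}xU.$$
An element of $B[H']$ which kills $xu$ also kills $W$. So $y\otimes a(xu)\mapsto ay$, for $a\in B[H']$, defines a $\widetilde G$-equivariant map $W\otimes_{k'}xU\to J$. Extend it to $\tilde\mu:Y\to J$. As $\tilde\mu(xY)\subset xJ$, the rule $y\mapsto\tilde\mu(y\otimes xu)$ is an $H$-equivariant map $\Omega[\nn]\to xJ$ extending the inclusion of $W$. The class of $c$ therefore comes from $H^i(N_0,\Omega[\nn])=0$.
\end{proof}

For the result in degree one we study the derived functors of $\Gamma_G$. In the next two statements $G$, $D$ and $\zeta$ are again as in Section~2, and $R^i\Gamma_G$ is computed in $\sm{G,\zeta}(A)$.

\begin{lemma}\label{R1}
If $V\in\adm{G,\zeta}(A)$, then $R^1\Gamma_G(V)=0$.
\end{lemma}
\begin{proof}
Embed $V$ in an injective object $I$ of $\sm{G,\zeta}(A)$. By (a), the preimage in $I$ of an admissible subrepresentation of $I/V$ is admissible. So $\Gamma_G(I)\to\Gamma_G(I/V)$ is surjective.
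\end{proof}

\begin{prop}\label{acyclic}
Let $G=\Z^r\times H$, where $H$ is an amalgam and $D\subset K_{01}$. If $V\in\adm{G,\zeta}(A)$, then $R^i\Gamma_G(V)=0$ for all $i\geq1$.
\end{prop}
\begin{proof}
Suppose first that $r=0$. By Proposition~\ref{amalgam}, $V$ embeds in a compactly injective admissible $\Omega$. For $U\in\sm{G,\zeta}(A)$, tensoring the augmented chain complex of the Bass--Serre tree with $U$ gives an exact sequence
$$0\to\cInd_{K_{01}}^GU\to\cInd_{K_0}^GU\oplus\cInd_{K_1}^GU\to U\to0.$$
For $K$ equal to $K_0$, $K_1$ or $K_{01}$, and for $i\geq1$, Frobenius reciprocity gives
$$\Ext^i_{\sm{G,\zeta}(A)}(\cInd_K^GU,\Omega)=\Ext^i_{\sm{K,\zeta}(A)}(U,\Omega)=0.$$
Hence $\Omega$ has injective dimension at most one in $\sm{G,\zeta}(A)$. Together with Lemma~\ref{R1}, this shows that $R^i\Gamma_G(\Omega)=0$ for all $i\geq1$. So $R^{i+1}\Gamma_G(V)\cong R^i\Gamma_G(\Omega/V)$ for $i\geq1$. As $\Omega/V$ is admissible, we conclude by Lemma~\ref{R1} and induction on $i$.

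Now let $r\geq1$, and write $G=t^{\Z}\times H_1$ with $H_1=\Z^{r-1}\times H$. Let $V\to I^\bullet$ be an injective resolution in $\sm{G,\zeta}(A)$. Since $H_1$ is open, this is also an injective resolution for $H_1$, and $V$ is admissible for $H_1$. By induction on $r$, the complex $X^\bullet:=\Gamma_{H_1}(I^\bullet)$ is a resolution of $V$. It consists of modules over $A[t^{\pm1}]$. Let $\Sigma$ be the multiplicative set generated by the elements $t^m-1$ with $m\geq1$.

An admissible representation of $G$ is $\Sigma$-torsion, because $t$ permutes its finite set of invariants under any open subgroup of $H_1$. Conversely, if $v\in X^j$ is killed by $f\in\Sigma$, then $A[G]v=\sum_{0\leq l<\deg f}t^lA[H_1]v$ is admissible. Thus $\Gamma_G(I^j)$ is the $\Sigma$-torsion submodule of $X^j$.

Next, each $f\in\Sigma$ acts surjectively on $X^j$. Indeed, let $v\in X^j$ and $W:=A[H_1]v$. Multiplication by $f$ is injective on the $G$-representation $W':=A[t^{\pm1}]\otimes_AW$. Since $I^j$ is injective, the natural map $W'\to I^j$ can be written as $\psi\circ f$ for a $G$-map $\psi:W'\to I^j$. Then $v=f\psi(1\otimes v)$, and $\psi(1\otimes v)$ lies in the admissible $H_1$-representation $\psi(1\otimes W)$, hence in $X^j$.

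We obtain an exact sequence of complexes
$$0\to\Gamma_G(I^\bullet)\to X^\bullet\to\Sigma^{-1}X^\bullet\to0.$$
The last complex is a resolution of $\Sigma^{-1}V=0$. So $\Gamma_G(I^\bullet)$ is a resolution of $V$.
\end{proof}

We return to $G=\bG(F)$.

\begin{thm}\label{ext}
Suppose that $\bG$ has semisimple rank at most one. If $V\in\adm{G}(A)$, then $R^i\Gamma_G(V)=0$ for all $i\geq1$. For every $U\in\ladm{G}(A)$ and every $i\geq0$, the natural map
$$\Ext^i_{\ladm{G}(A)}(U,V)\to\Ext^i_{\sm{G}(A)}(U,V)$$
is an isomorphism. The same statements hold with a fixed central character.
\end{thm}
\begin{proof}
Restriction to the open subgroup $G'$ preserves smooth injectives and, by (b), carries $\Gamma_G$ to $\Gamma_{G'}$. So it suffices to prove the vanishing for $G'$. At most one $G_i$ is non-compact. Hence $\Gsc$ and $Z_0\times\Gsc$ are amalgams whose centres lie in the respective groups $K_{01}$. Without a central character, apply Proposition~\ref{acyclic} to $\widetilde G=\Z^r\times(Z_0\times\Gsc)$, with the trivial character of $D=C$; note that $C\subset Z_0\times\Gsc$ because $C$ is finite. With a central character, apply it to $\Gsc$, using \eqref{equiv}.

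Let $V\to I^\bullet$ be a smooth injective resolution. By what we have just shown, $\Gamma_G(I^\bullet)$ is an injective resolution of $V$ in the locally admissible category. Since $\Hom_G(U,\Gamma_G(I^\bullet))=\Hom_G(U,I^\bullet)$, the assertion about $\Ext$ follows.
\end{proof}

The functor $\Ind_{\overline P}^G:\sm{M}(A)\to\sm{G}(A)$ is exact and has a right adjoint $\mathcal R$ \cite[Prop.~4.2]{Vi}. We will use the following theorem of Hoff, Meier and Spie\ss{} (see \cite[\S1]{HMS}, following Theorem~B, where it is credited in part to Heyer). If $V$ is admissible, then for all $i\geq0$ there is an isomorphism of $M$-representations
\stepcounter{subsection}
\begin{equation}\label{hms}\tag{\thesubsection}
R^i\mathcal R(V)\cong H^i\Ord_P(V),
\end{equation}
where the left side is computed in $\sm{G}(A)$. Only the next theorem depends on it.

\begin{thm}\label{degone}
Let $\bG$ be any connected reductive group over $F$, and let $P=MN$ be a parabolic subgroup such that $M$ has semisimple rank at most one. Then $H^1\Ord_P(J)=0$ for every injective object $J$ of $\ladm{G}(A)$. Consequently $R^1\Ord_P\cong H^1\Ord_P$ on $\ladm{G}(A)$.
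\end{thm}
\begin{proof}
Let $V\in\ladm{G}(A)$, and embed it in an injective object $J'$. The long exact sequence for $H^\bullet\Ord_P$ shows that the canonical map
$$\theta_V:R^1\Ord_P(V)=\operatorname{coker}\bigl(\Ord_P(J')\to\Ord_P(J'/V)\bigr)\to H^1\Ord_P(V)$$
is injective, and that it is bijective if $H^1\Ord_P(J')=0$. So the second assertion follows from the first.

Assume now that $V$ is admissible. The functors $\Ord_P\circ\Gamma_G$ and $\Gamma_M\circ\mathcal R$ are both right adjoint to $\Ind_{\overline P}^G:\ladm{M}(A)\to\sm{G}(A)$, so they are isomorphic. Call this functor $\Phi$. Since $\Gamma_G$ and $\mathcal R$ preserve injectives, there are two spectral sequences
$$R^a\Ord_P\bigl(R^b\Gamma_G(V)\bigr)\Longrightarrow R^{a+b}\Phi(V),\qquad
R^a\Gamma_M\bigl(R^b\mathcal R(V)\bigr)\Longrightarrow R^{a+b}\Phi(V).$$
By Lemma~\ref{R1}, the first gives $R^1\Phi(V)\cong R^1\Ord_P(V)$. By \eqref{hms}, each $R^b\mathcal R(V)$ is admissible. Theorem~\ref{ext}, applied to $M$, then shows that the second degenerates and gives $R^1\Phi(V)\cong H^1\Ord_P(V)$.

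Thus the source and the target of $\theta_V$ are isomorphic admissible representations. An injective endomorphism of an admissible representation is bijective on the finite set of invariants under each open subgroup, and hence is bijective. It follows that $\theta_V$ is an isomorphism.

Finally, $J$ is the filtered union of its admissible subrepresentations $V$, so $H^1\Ord_P(J)=\varinjlim_V H^1\Ord_P(V)$. Since $\theta$ is natural and each $\theta_V$ is surjective, $\theta_J$ is surjective. Its source $R^1\Ord_P(J)$ is zero.
\end{proof}

\begin{remark}\label{open}
By Theorem~\ref{main}, the injectivity theorem and Emerton's conjecture would follow for all reductive groups if \Inj{} were known for the simply connected simple groups of rank at least two. We have not proved \Inj{} for any such group. For those groups the actions of the parahoric subgroups would have to be matched along all faces of a chamber at once, and the socle count of Proposition~\ref{amalgam} does not achieve this. For a maximal parabolic subgroup of $\GL_3(\Qp)$ we have $N_0\cong\Z_p^2$, so after Theorem~\ref{degone} only the effaceability of $H^2\Ord_P$ remains open.
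\end{remark}

\end{document}
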